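\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\ES}{\mathscr{S}}
\newcommand{\tS}{\widetilde{\mathscr{S}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IW}{\widetilde{W}}
\newcommand{\KW}{{}^K\widetilde{W}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\KA}{{}^K\mathrm{Adm}(\mu)}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bI}{\breve{I}}
\newcommand{\bK}{\breve{K}}
\newcommand{\bG}{\breve{G}}
\newcommand{\bP}{\breve{P}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
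\newcommand{\ep}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{introth}{Theorem}
\renewcommand{\theintroth}{\Alph{introth}}
\numberwithin{equation}{section}

\title{Singularities of closed EKOR strata at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth locus of the closure of every EKOR stratum in the reduction of the Kisin--Pappas integral models, for an arbitrary parahoric level. Where an explicit condition in the Iwahori Weyl group holds, the closure is \'etale locally an affine Schubert variety, and everywhere else it is singular. We then classify the groups and levels for which all closed EKOR strata are normal and Cohen--Macaulay. This answers a question of Shen, Yu and Zhang.
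\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns the local geometry of the EKOR (\emph{Ekedahl--Kottwitz--Oort--Rapoport}) stratification on Shimura varieties in characteristic $p$. We decide at which points the closure of a stratum is smooth, and at which parahoric levels all the closures are normal and Cohen--Macaulay.

\medskip
The stratification was defined by He and Rapoport \cite{HR}. Shen, Yu and Zhang constructed it on the Kisin--Pappas models \cite{KP}. By their main theorem \cite[Theorem C]{SYZ}, the strata are non-empty and smooth of the expected dimension, and their closures are unions of strata described by an explicit order. Later, Hoff \cite{Ho} realized the strata as fibers of a smooth morphism without passing to perfections, Gleason--Lim--Xu \cite{GLX} verified the remaining He--Rapoport axiom, and Mao and Wu \cite{Ma,MW} studied the strata at the boundary. Directly after their theorem, the authors of \cite{SYZ} ask about the singularities of the closed strata. In particular they ask whether these are normal and Cohen--Macaulay, as they are at Iwahori level.

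The closest earlier results are for hyperspecial level, where one can work on the stack of $G$-zips. Ogus \cite{Og} treated the height strata of K3 surfaces, and Koskivirta \cite{Ko} described the normalization of a closed Ekedahl--Oort stratum. Koskivirta, La Porta and Reppen \cite{KLR} gave a sufficient condition for normality and the Cohen--Macaulay property, showed that it is necessary in codimension one, and computed the smooth loci in type $B$ and for strata of dimension one. Their examples include non-normal closures. Koskivirta and La Porta \cite{KL} turned the codimension one criterion into an algorithm. At a general parahoric level, $G$-zips are available on one KR (\emph{Kottwitz--Rapoport}) stratum at a time, whereas a closed EKOR stratum meets several KR strata.

\medskip
We now fix the setting. Let $p>2$ and $k=\ov{\mathbb{F}}_p$. Let $\ES$ be the special fiber over $k$ of the Kisin--Pappas model attached to a Shimura datum $(G,X)$ and a parahoric group scheme $\G$, in one of the following cases.
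\begin{itemize}
\item $(G,X)$ is of Hodge type, $G_{\Q_p}$ is tamely ramified, $p\nmid|\pi_1(G^{\mathrm{der}})|$, $\G$ is a connected stabilizer, and the Hodge embedding is very good.
\item $(G,X)$ is of abelian type, and the model is deduced from one of the first kind as in \cite[\S5.4]{SYZ}.
\end{itemize}
This is the setting of \cite{SYZ}, together with the condition ``very good'' which has to be added to \cite{KP} by \cite[\S1.3]{KPZ}.

Let $\IW$ be the Iwahori Weyl group and $\sigma$ its Frobenius. Let $K$ be the set of simple reflections attached to $\G$, let $W_K$ be the group they generate, and let $\KW$ be the set of minimal representatives for $W_K\backslash\IW$. The strata $\ES^x$ are indexed by $x\in\KA=\Adm(\mu)\cap\KW$. Write $y\preceq x$ if $u^{-1}y\sigma(u)\le x$ for some $u\in W_K$. Then $\ov{\ES^x}=\coprod_{y\preceq x}\ES^y$, and we give this closure its reduced structure. The element $x$ also defines a Schubert variety $X_x$ of dimension $\ell(x)$, the closure of an Iwahori orbit in the local model (of the Hodge type datum, in the second case).

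Let $K_x$ be the largest subset $Q\subset K$ such that every $s\in Q$ satisfies
\[x\sigma(s)<x\qquad\text{or}\qquad x\sigma(s)x^{-1}\in Q.\]
We say that a pair $(y,x)$ with $y\preceq x$ is \emph{of Schubert type} if, for $u\in W_K$,
\[\big(\,u^{-1}y\sigma(u)\le x\ \text{ or }\ u^{-1}y\le x\,\big)\ \Longrightarrow\ u\in W_{K_x}.\]
This is a finite condition in which $p$ does not appear.

\begin{introth}[Theorems \ref{T:suff} and \ref{T:nec}, \S\ref{S:ab}]\label{A}
Let $y\preceq x$ in $\KA$, and let $z\in\ES^y(k)$.
\begin{enumerate}
\item If $(y,x)$ is of Schubert type, then $y\le x$, and $(\ov{\ES^x},z)$ and $(X_x,y)$ have a common \'etale neighborhood. In particular $\ov{\ES^x}$ is normal and Cohen--Macaulay at $z$.
\item If $(y,x)$ is not of Schubert type, then $\ov{\ES^x}$ is singular at $z$.
\end{enumerate}
Hence $\ov{\ES^x}$ is smooth at $z$ if and only if $(y,x)$ is of Schubert type and $X_x$ is smooth at $y$.
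\end{introth}

The case $y=x$ is the smoothness assertion of \cite[Theorem C]{SYZ}, and the case $K=\emptyset$ is the known description at Iwahori level.

\medskip
Theorem \ref{A} lets us answer the question of \cite{SYZ} for each group and level. Call a connected component of the affine Dynkin diagram of $G_{\breve\Q_p}$ \emph{active} if $\mu$ is non-central on it. Call it \emph{of Drinfeld type} if it is $\wt A_{n-1}$ and the translation attached to $\mu$ is $\omega_1^\vee$ or $\omega_{n-1}^\vee$ on it.

\begin{introth}[Theorem \ref{T:class}]\label{B}
The following are equivalent.
\begin{enumerate}
\item All closed EKOR strata are regular in codimension one.
\item All closed EKOR strata are normal and Cohen--Macaulay.
\item All pairs $y\preceq x$ in $\KA$ are of Schubert type.
\item Each $\Q_p$-simple factor of $G^{\mathrm{ad}}_{\Q_p}$ on which $\mu$ is non-trivial satisfies one of the following, where $f$ is the number of components of its diagram:
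\begin{enumerate}
\item the level is Iwahori on this factor;
\item all its active components are of Drinfeld type with $n=2$;
\item it has exactly one active component, this component is of Drinfeld type, and $\sigma^f$ fixes every node of $K$ in it.
\end{enumerate}
\end{enumerate}
\end{introth}

Case (b) contains Hilbert modular varieties at unramified primes. Case (c) contains the Harris--Taylor varieties at every level, and certain non-Iwahori levels for unitary groups of signature $(n-1,1)$ at inert primes. For $\mathrm{GSp}_{2g}$ with $g\ge2$, every level other than the Iwahori level has a non-normal closed stratum.

We do not determine the normal or Cohen--Macaulay locus of an individual closure away from the pairs of Schubert type. The next result shows that the latter locus has no description independent of $p$.

\begin{introth}[Theorem \ref{T:CM}]\label{C}
For $a\ge2$, the unitary Shimura variety of signature $(a,a)$, at a split prime and hyperspecial level, has a closed stratum of dimension $2a-2$ which is Cohen--Macaulay at a superspecial point if and only if $p\le a$.
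\end{introth}

Here is the method. We construct a proper cover of $\ov{\ES^x}$, parametrizing flags in de Rham cohomology, which has the singularities of a Schubert variety in the full affine flag variety. It is a parahoric counterpart of the flag spaces of Ekedahl--van der Geer \cite{EG} and Goldring--Koskivirta \cite{GK}. For Theorem \ref{A}(1) we show that the partial flags of type $K_x$ map isomorphically to $\ov{\ES^x}$ near $z$. The idea of such a comparison is taken from \cite{Ko,KLR}, where the smaller canonical parabolic is used. As $K_x$ need not be $\sigma$-stable, there is no Shimura variety of level $K_x$ to appeal to. For Theorem \ref{A}(2) we use that the flags are horizontal for the Gauss--Manin connection. At a smooth point, a second flag would produce a vector field whose normal component along $X_x$ vanishes to order $p$, and a root string computation excludes this.

\medskip
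Section \ref{S1} contains the combinatorics. Section \ref{S2} lists the facts that we use about the integral models and proves the estimate on vector fields. Theorem \ref{A} is proved for Hodge type in Section \ref{S3}. Section \ref{S4} passes to abelian type and proves Theorem \ref{B}. Section \ref{S5} gives examples, including Theorem \ref{C}.

\section{Some group theoretic results}\label{S1}

\subsection{The Iwahori Weyl group}
Put $\bG=G(\breve\Q_p)$ and $\bK=\G(\breve\Z_p)$. Let $\bI\subset\bK$ be the standard Iwahori subgroup and $\bK_1$ the pro-unipotent radical of $\bK$. We write $\dot w$ for a representative of $w\in\IW$, and $\bG_{\le x}=\bigcup_{w\le x}\bI w\bI$. Let $\alpha_s$ be the simple root of a simple reflection $s$. For $Q\subset K$ we have the group $W_Q$, its longest element $w_Q$, its root system $\Phi_Q$, and $\bP_Q=\bI W_Q\bI$. The set of simple reflections occurring in a reduced word for $u$ is $\supp(u)$. We use the following standard facts.
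\begin{itemize}
\item[(W1)] If $a\le b$ and $s$ is simple, then $\min(a,as)\le bs$ and $as\le\max(b,bs)$. The same holds on the left.
\item[(W2)] We have $w\in W_Q\cdot\KW$ if and only if $w^{-1}\beta>0$ for all $\beta\in\Phi_K^+\smallsetminus\Phi_Q$. If $x\in\KW$ and $s$ is simple, then $xs\in\KW$ or $xsx^{-1}\in K$.
\item[(W3)] The elements below the Demazure product $a*b$ are the $a'b'$ with $a'\le a$ and $b'\le b$. We can write $a*b=a'b=ab'$ with $a'\le a$, $b'\le b$ and lengths adding.
\item[(W4)] If $\bI w\bI\subset\bI a\bI b\bI$, then $ab\le w$.
\end{itemize}
We use the notation $y\preceq w$ for $y\in\KW$ and arbitrary $w\in\IW$.

For $x\in\KW$, let $J_x$ be the largest $J\subset K$ with $x\sigma(J)x^{-1}=J$, and put
\[K'_x=\{s\in K\mid x\sigma(s)<x\ \text{ or }\ x\sigma(s)x^{-1}\in K\}.\]
Then $J_x\subset K_x\subset K'_x$. The elements of $\sigma(K'_x)$ are right descents of $w_Kx$, and those of $\sigma(K_x)$ are right descents of $w_{K_x}x$. Hence
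\begin{equation}\label{stable}
\bK\,\bG_{\le x}\,\sigma(\bP_{K'_x})=\bK\,\bG_{\le x},\qquad
\bP_{K_x}\bG_{\le x}\,\sigma(\bP_{K_x})=\bP_{K_x}\bG_{\le x}.
\end{equation}

\subsection{Partial conjugation}
The next two lemmas are variants of results of B\'edard, Lusztig and He, see \cite{Lu,He}. We prove the forms that we need.

\begin{lemma}\label{L:conj}
Let $x,y\in\KW$, $J\subset K$, and $v\le u$ in $W_K$. Let $u^J$ and $v^J$ be the minimal elements of $uW_J$ and $vW_J$.
\begin{enumerate}
\item We have $y\preceq u^{-1}y\sigma(v)$.
\item Suppose that $x\sigma(J)x^{-1}=J$ and $u^{-1}y\sigma(v)\le w_Jx$. Then there is $u'\in uW_J$ with $v^J\le u'$ and $u'^{-1}y\sigma(v^J)\le x$. In particular $y\preceq x$.
\item If $u=u^J$ and $u^{-1}y\sigma(u)\in W_J\cdot\KW$, then $u\in W_{J_y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $v<u$. Since $v^{-1}y\le u^{-1}y$, repeated use of (W1) gives $v'\le v$ with $v^{-1}y\sigma(v')\le u^{-1}y\sigma(v)$. We conclude by induction on $\ell(u)$.

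(2) The set of elements below $w_Jx=x\sigma(w_J)$ equals $W_J\cdot\{w\le x\}$ and is stable under right multiplication by $\sigma(W_J)$. So it contains $u^{-1}y\sigma(v^J)$, which gives $u'$. Moreover $v^J\le u^J\le u'$. The last assertion follows from (1).

(3) Let $\Psi=\{\beta>0\mid u^{-1}\beta<0\}$. For $\beta\in\Psi$ we have $-u^{-1}\beta\in\Phi_K^+\smallsetminus\Phi_J$, so $\sigma(u)^{-1}y^{-1}\beta<0$ by (W2). As $y^{-1}\beta>0$, the map $\sigma^{-1}y^{-1}$ permutes $\Psi$. It sends the simple roots of $K$ to positive roots, so it does not lower heights on $\Psi$, and therefore it preserves them. Thus it permutes the simple roots that occur in elements of $\Psi$. These are the $\alpha_s$ with $s\in\supp(u)$.
\end{proof}

\begin{lemma}\label{L:bedard}
For $w\in\IW$ there are $b\in W_K$ and $y\in\KW$ such that:
\begin{enumerate}
\item $by\sigma(b)^{-1}\le w$;
\item if $b\in W_Q$ with $Q\subset K$, then $w\in W_Q\cdot\KW$;
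\item if $y'\preceq w$, then $y'\preceq y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w_0=w$ and $b_0=1$. Write $w_n=a_ny_n$ with $a_n\in W_K$ and $y_n\in\KW$, and set
\[w_{n+1}=y_n*\sigma(a_n),\qquad b_{n+1}=b_n*a_n.\]
By induction $w*\sigma(b_n)=b_n*w_n=b_{n+1}y_n$. The lengths $\ell(w_n)$ do not increase, while $y_n$ and $b_n$ do not decrease. So for large $n$ we have $y_n=y$ and $b_n=b$, and $\ell(a_n)$ is constant. Then $w*\sigma(b)=by$, and (1) and (2) follow from (W3) and (W2).

For large $n$ we have $y\sigma(a_n)=a_{n+1}y$ with lengths adding. If $c$ is an initial segment of a reduced word for $a_n$, then $y\le y\sigma(c)\le a_{n+1}y$, so $y\sigma(c)\in W_Ky$. By (W2) it follows that $y\sigma(\supp\,a_n)y^{-1}=\supp\,a_{n+1}$. The union of these supports is therefore contained in $J_y$.

By (W3), every element below $w_n$ is $\sigma$-conjugate under $W_K$ to one below $w_{n+1}$. So $y'\preceq w$ implies $y'\preceq w_{J_y}y$, and Lemma \ref{L:conj}(2) gives $y'\preceq y$.
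\end{proof}

\subsection{A criterion for Schubert type}
The geometry of a smooth point will only give us a condition involving the larger set $K'_x$. The following proposition shows that this is enough.

\begin{proposition}\label{P:comb}
Let $x\in\KW$, and let $\Omega$ be a set of elements $y\preceq x$ of $\KW$. Assume:
\begin{enumerate}
\item if $y'\in\Omega$ and $y'\preceq y\preceq x$, then $y\in\Omega$;
\item if $y\in\Omega$, $u\in W_K$ and $u^{-1}y\sigma(u)\le x$, then $u\in W_{K'_x}$.
\end{enumerate}
Then $(y,x)$ is of Schubert type for all $y\in\Omega$.
\end{proposition}
\begin{proof}
Let $Q\subset K'_x$ be the union of the supports of all $u$ as in (2). We first note that
\begin{equation}\label{T}
y'\in\Omega,\quad y'\preceq w\le x\qquad\Longrightarrow\qquad w\in W_Q\cdot\KW.
\end{equation}
Indeed, take $(b,y)$ as in Lemma \ref{L:bedard}. Then $y\in\Omega$ by assumption (1), and $by\sigma(b)^{-1}\le x$, so $b\in W_Q$.

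By \eqref{T}, $u^{-1}y\le x$ with $y\in\Omega$ also implies $u\in W_Q$. So it remains to prove $Q\subset K_x$. Call $s\in Q$ \emph{bad} if $x\sigma(s)=s'x$ with $s'\in K\smallsetminus Q$. We must show that there is no bad element.

Suppose there is one. Consider the triples $(y,u,v)$ such that $y\in\Omega$, $v\le u\in W_Q$,
\[w:=u^{-1}y\sigma(v)\le x,\]
and $\supp(v)$ contains a bad element. Such triples exist, with $v=u$. Choose one with $\ell(v)$ minimal, and let $R\ne\emptyset$ be the set of right descents of $v$.

We claim that no $s\in R$ is bad. Otherwise put $w'=w\sigma(s)$. Since $v,vs\le u\le us'$, Lemma \ref{L:conj}(1) gives $y\preceq w$, $y\preceq s'w$ and $y\preceq s'w'$. By \eqref{T} we have $w^{-1}\alpha_{s'}>0$, and then, by \eqref{T} again, $s'w\not\le x$. As $s'w\le s'x=x\sigma(s)$, (W1) gives $s'w'\le x$. So $w'^{-1}\alpha_{s'}<0$ by \eqref{T}. This forces $w^{-1}\alpha_{s'}=\sigma(\alpha_s)$, that is,
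\[y^{-1}(u\alpha_{s'})=\sigma(v\alpha_s)<0.\]
But $u\alpha_{s'}\in\Phi_K^+$ and $y\in\KW$. This contradiction proves the claim.

Let $r\in R$. By the claim $\supp(vr)$ contains a bad element, so $w\sigma(r)\not\le x$ by minimality. By (W1), $\sigma(r)$ is then not a right descent of $x$. Hence $x\sigma(r)=r'x$ with $r'\in Q$, and (W1) gives
\[(ur')^{-1}y\sigma(vr)=r'w\sigma(r)\le x.\]
If $r'\notin R$, then $v\le ur'$ by (W1), and $(y,ur',vr)$ contradicts minimality. Thus $x\sigma(R)x^{-1}=R$. Now Lemma \ref{L:conj}(2), with $J=R$, gives a triple $(y,u',v^R)$ which again contradicts minimality.
\end{proof}

\section{Local models and Shimura varieties}\label{S2}

In this section and the next, $(G,X)$ is of Hodge type.

\subsection{The integral models}\label{S:inputs}
The Hodge embedding realizes $\G$ as the stabilizer of tensors in some $\mathrm{GL}(\Lambda)$. Put $\G_0=\G\otimes k$ and $\fg=\Lie\G_0$. For $Q\subset K$, let $P_Q\subset\G_0$ be the parabolic subgroup which is the image of $\sigma(\bP_Q)$. Put $B=P_\emptyset$ and $\fb=\Lie B$, and write $o$ for the base point of $\G_0/P_Q$. We use the following known results.

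\begin{itemize}
\item[(P1)] The tensor preserving trivializations of $H^1_{\mathrm{dR}}$ of the universal abelian scheme form a $\G_0$-torsor $\pi:\tS\to\ES$. The Hodge filtration defines an equivariant morphism $q:\tS\to M$, smooth of relative dimension $\dim\G_0$. Here $M$ is the special fiber of the local model, a closed subscheme of a Grassmannian $\Gr$ of $\Lambda_k$. The completion of $\ES$ at a closed point embeds into the deformation space of the $p$-divisible group. See \cite[4.2.2, 4.2.7]{KP} and \cite{KPZ}.

\item[(P2)] Over a perfect affine scheme $\mathrm{Spec}\,R\to\ES$, the tensor preserving trivializations of the Dieudonn\'e module form a $\G$-torsor over $W(R)$ lifting $\tS$, see \cite{HK} and \cite[\S2.3]{SYZ}. The tensors come from horizontal, Frobenius invariant tensors of the $F$-isocrystal of the abelian scheme, see \cite[\S1.3 and Appendix A]{KMS}.

\item[(P3)] $M$ and its Iwahori analogue are unions of Schubert varieties for a tame group $G'$ over $k((\varpi))$ with the same Iwahori Weyl group \cite{PZ}. Such Schubert varieties are normal, Cohen--Macaulay and compatibly Frobenius split \cite{PR}. After perfection, the two local models are the admissible loci in the Witt vector affine flag varieties, compatibly with the cells and with the projection. See \cite[Theorem 2.15]{HPR}, \cite{AGLR} and \cite[\S4.4]{SYZ}.
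\end{itemize}

We follow the conventions of \cite[\S3.1]{SYZ}. A point $t\in\tS(k)$ lifts to a trivialization of the Dieudonn\'e module, in which Frobenius reads $\sigma\circ g$ with $g\in\bG$. We call $g$ a \emph{matrix} of $t$. For $h\in\bK$, the point $t\sigma(h)$ has the matrix $h^{-1}g\sigma(h)$. A point lies in $\ES^y$ if and only if some point above it has a matrix in $\bI y\bI$, or equivalently in $\bK_1\dot y\bK_1$ \cite[Theorem 6.1]{HR}.

We let groups act on the right, so that $M(k)\subset\bK\backslash\bG$ and $q(t)=\ker(g\bmod p)$ is the coset $\bK g$. For $x\in\KA$, (P3) gives normal projective varieties $Y_x$ and $X_x\subset M$ with
\[Y_x(k)=\bI\backslash\bG_{\le x},\qquad X_x(k)=\bK\backslash\bK\bG_{\le x}.\]
The projection $\mathrm{pr}:Y_x\to X_x$ restricts to an isomorphism $Y_x^\circ\to X_x^\circ$ of the open cells. Hence the Iwahori group acts on $Y_x$ through $B$. By \eqref{stable}, $X_x$ is stable under $P_{K'_x}$.

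\subsection{The connection}\label{S:conn}
Let $\theta$ be the form of the Gauss--Manin connection in the tautological trivialization on $\tS$, so that $\nabla t=t\theta$. It is the identity on the vertical tangent spaces $\fg$.

Let $T=\mathrm{Spec}\,R\to\ES$ be a morphism with $T$ smooth over $k$. Choose a smooth $p$-adic lift $A$ of $R$ with a Frobenius lift $\sigma$, and let $\mathbb D$ be the value of the Dieudonn\'e crystal on $A$. The map $A\to W(R^{\mathrm{perf}})$ is faithfully flat. So by (P2) the horizontal tensors of $\mathbb D[1/p]$ are integral, and the tensor preserving trivializations of $\mathbb D$ form a $\G$-torsor with connection over $A$.

\begin{lemma}\label{L:theta}
The pullback of $\theta$ to any smooth variety takes values in $\fg$. The map $(dq,\theta)$ is injective on each tangent space of $\tS$. In particular $\theta$ identifies the relative tangent bundle of $q$ with $\fg\otimes\cO$.
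\end{lemma}
\begin{proof}
The first assertion was just shown. Suppose that $dq(v)=0$ and $\theta(v)=0$. By Grothendieck--Messing theory the deformation of the $p$-divisible group along $v$ is trivial. By (P1), $v$ is vertical, so $v=\theta(v)=0$. The last assertion follows because the fibers of $q$ are smooth of dimension $\dim\fg$.
\end{proof}

\subsection{Vector fields along Schubert varieties}\label{S:vf}
Let $Y^1_x\subset Y_x$ be the union of the cells of codimension at most one. On $Y^1_x$, let $N$ be the quotient of $\mathrm{pr}^*T_{\Gr}$ by the saturation of the image of the tangent sheaf. Since $Y_x$ is normal and the cells are $B$-orbits, $Y^1_x$ is smooth and $N$ is a vector bundle. The vector field on $\Gr$ defined by $\xi\in\fg$ gives a section $\nu_\xi$ of $N$. Put $\fp'=\Lie P_{K'_x}$.

\begin{proposition}\label{P:vf}
Let $w\le x$ with $\ell(w)\ge\ell(x)-1$, and let $\fm$ be the maximal ideal of $Y_x^1$ at $\dot w$. Let $\fm^{[p]}$ be the ideal generated by the $p$-th powers of its elements. Then $\nu_\xi\in\fm^{[p]}N$ if and only if $\xi\in\fp'$.
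\end{proposition}
\begin{proof}
In this proof, roots are affine roots of $G'$. As $G$ is classical and tame, the relative root system of $G'$ has no factor $G_2$ when $p=3$.

Let $\fs=\{\xi\mid\nu_\xi\in\fm^{[p]}N\}$. It contains $\fp'$. It is stable under the maximal torus, which fixes $\dot w$. It is also stable under $\mathrm{ad}\,\fb$, because derivations preserve $\fm^{[p]}$.

Suppose that $\fs\ne\fp'$. Then $\fs\smallsetminus\fp'$ contains a root vector $e$ of weight $-\alpha$, with $\alpha$ a positive root of the reductive quotient of $\G_0$. Choose $\alpha$ of minimal height. Then $\alpha$ is simple. Otherwise $\alpha=\alpha_1+\alpha_2$ with $\alpha_1,\alpha_2$ positive and $-\alpha_1$ not a root of $\fp'$, and $[e_{\alpha_2},e]\neq0$ contradicts minimality.

So $\alpha$ is the simple root of $\sigma(s)$ for some $s\in K\smallsetminus K'_x$. Thus $x\alpha$ is positive and is not a root of $K$, so $e$ is not tangent to $X^\circ_x$ at $\dot x$. As $B$ normalizes $\fb+ke$, the vector field $e$ is nowhere tangent to $X_x^\circ$. In particular $w\ne x$.

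Write $x=ws_\beta$ with $\beta>0$ and $w\beta>0$. The curve $c(\ep)=\dot w\,u_{-\beta}(\ep)$ lies in $Y_x^\circ$ for $\ep\ne0$. Let $\mathfrak i\subset\mathfrak k\subset\Lie G'$ be the Iwahori and parahoric lattices, and put
\[E=\Lie G'/\Ad(\dot w)^{-1}\mathfrak k.\]
The space $E$ is graded by affine roots and constants. Along $\mathrm{pr}\circ c$, the tangent bundle of the partial affine flag variety is $E[\ep]$, and the vector field of $\xi$ is the class $\xi(\ep)$ of $\Ad(u_{-\beta}(\ep))\xi$. If we give $\ep$ the weight $\beta$, the map $\xi\mapsto\xi(\ep)$ preserves weights.

Let $L\subset E[\ep]$ be the saturation of the submodule generated by the $\eta(\ep)$ with $\eta\in\mathfrak i$. It is graded, and $e(\ep)\notin L$. The vector fields along the curve that are tangent to $M$ form a saturated submodule both of $E[\ep]$ and of the pullback of $T_{\Gr}$. Therefore $e\in\fs$ implies
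\begin{equation}\label{order}
e(\ep)\in L+\ep^pE[\ep].
\end{equation}
Taking the part of weight $-\alpha$, we find that $-\alpha-n\beta$ is a weight of $E$ for some $n\ge p$.

Let $\bar\alpha$ and $\bar\beta$ be the gradients. Then $\bar\alpha+n\bar\beta$ is zero or a relative root. This is possible only if $p=3$, $2\bar\beta$ is a root, and $\bar\alpha=-m\bar\beta$ with $m\in\{1,2\}$.

In this remaining case $\delta=\alpha+m\beta$ is a positive constant. Moreover $2\beta-\delta$ is a root: it is $-\alpha$ if $m=2$, and $s_\beta(-\alpha-3\beta)$ if $m=1$. Let $\xi$ be a root vector for it, and write
\[\Ad(u_{-\beta}(\ep))\xi=\sum_{j=0}^4\ep^j\xi_j.\]
All $\xi_j$ are non-zero. Indeed, over a splitting field we are conjugating the highest root vector of $\mathfrak{sl}_3$ by the exponential of a lower triangular regular nilpotent element, and all nine entries of the result are non-zero. This $\mathfrak{sl}_3$ injects into the Lie algebra of the group because $p\nmid|\pi_1(G^{\mathrm{der}})|$.

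The weights of $\xi_2$ and $\xi_3$ are $-\delta$ and $-\delta-\beta$. Neither occurs in $\Ad(\dot w)^{-1}\mathfrak k$. So there are homogeneous linear forms $\xi_2^*,\xi_3^*$ on $E$ dual to $\xi_2,\xi_3$. The functions $j\beta-\delta=-\alpha-(m-j)\beta$ with $j\le m$ are negative on the base alcove, so they are not weights of $\mathfrak i$. Those with $j\ge3$ are not weights at all.

If $m=2$, we may take $e=\xi$. Then $\xi_2^*$ kills $L$ and sends $e(\ep)$ to $\ep^2$. If $m=1$, we may take $e=\xi_1$, so that $e(\ep)=d\xi(\ep)/d\ep$. Then $\ep\xi_2^*-\xi_3^*$ kills $\xi(\ep)$, hence $L$, and sends $e(\ep)$ to $-\ep^2$. Both cases contradict \eqref{order}.
\end{proof}

\section{Closed EKOR strata of Hodge type}\label{S3}

Fix $x\in\KA$, and put $d=\ell(x)$ and $Z=\ov{\ES^x}$.

\subsection{A flag space over the closure}
Let $\cY_x=\tS\times_MY_x$. The projection $\wt q:\cY_x\to Y_x$ is smooth, so $\cY_x$ is normal. A $k$-point of $\cY_x$ is a pair $(t,\bI a)$ with $ga^{-1}\in\bK$, where $g$ is a matrix of $t$.

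\begin{proposition}\label{P:phi}
The rule $\phi_x(t,\bI a)=\sigma(ga^{-1})B$ defines a $B$-equivariant morphism $\phi_x:\cY_x\to\G_0/B$. Over $Y_x^\circ$ the $B$-reduction $t\phi_x$ is horizontal, that is,
\begin{equation}\label{hor}
d\phi_x=-\theta\cdot\phi_x.
\end{equation}
The morphism $(\wt q,\phi_x):\cY_x\to Y_x\times\G_0/B$ is smooth.
\end{proposition}
\begin{proof}
The kernel of $\bK\to\G_0(k)$ acts trivially on $Y_x$, so the rule does not depend on the choice of $g$. By (P2) and (P3) it defines an equivariant morphism on the perfection of $\cY_x$. On a normal variety, a rational function is regular as soon as a $p^n$-th power of it is. So it is enough to prove regularity over $Y_x^\circ$.

Let $T$ be an affine open subset of $\wt q^{-1}(Y^\circ_x)$. The orbit map $B\to Y_x^\circ$ has a section. So we may change the tautological trivialization on $T$ by an element of $B(T)$ and assume that the Hodge filtration is the constant point $\dot x$. This does not change the reduction $t\phi_x$.

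Take $A$ and $\mathbb D$ as in \S\ref{S:conn}, and lift the trivialization to $\mathbb D$. The linearized Frobenius is an element $F\in G(A[1/p])$ with $p\Lambda_A\subset F\Lambda_A\subset\Lambda_A$. Modulo $p$ it has the same kernel as $\sigma(\dot x)$. Therefore
\[h:=F\sigma(\dot x)^{-1}\in G(A[1/p])\cap\mathrm{GL}(\Lambda_A)=\G(A).\]
Evaluating at Teichm\"uller points shows that $\phi_x=hB$ modulo $p$. So $\phi_x$ is regular on $T$.

Write $\theta$ also for the connection form over $A$. Since $F$ is horizontal, $dF+\theta F=F\sigma^*\theta$. Thus
\[h^{-1}dh+\Ad(h)^{-1}\theta=\Ad(\sigma(\dot x))\,\sigma^*\theta.\]
Let $\mathcal I$ be the Iwahori group scheme. The left side has coefficients in $\Lie\G$. The form $\sigma^*\theta$ has coefficients in $p\,\Lie\G\subset\Lie\mathcal I$. As $\sigma(x)\in\KW$, we have
\[\Lie\G\cap\Ad(\sigma(\dot x))\Lie\mathcal I\subset\Lie\mathcal I.\]
So modulo $p$ the left side takes values in $\fb$. This is \eqref{hor}.

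By density, \eqref{hor} holds on the relative tangent bundle of $\wt q$ over all of $\cY_x$. By Lemma \ref{L:theta}, $d\phi_x$ is surjective on this bundle. So $\phi_x$ is smooth on each fiber of $\wt q$, and $(\wt q,\phi_x)$ is smooth.
\end{proof}

Put $\cZ_x=\phi_x^{-1}(o)$. It is smooth over $Y_x$ of relative dimension $\dim B$. Let $\cZ_x^\circ\subset\cZ_x^1$ be the preimages of $Y^\circ_x\subset Y^1_x$. They are smooth and dense in $\cZ_x$. The projection $\rho:\cZ_x\to\tS$ is proper, and it identifies $\cZ_x(k)$ with the set of points whose matrix lies in $\bG_{\le x}$.

By \eqref{hor} and density, $\theta$ takes values in $\fb$ on $\cZ^1_x$. Let $\cH'$ be its kernel there, a bundle of rank $d$. Lemma \ref{L:theta} gives
\begin{equation}\label{KS}
d\wt q:\cH'\xrightarrow{\ \sim\ }\wt q^{\,*}T_{Y^1_x}.
\end{equation}

For $Q\subset K$, let $Z_Q$ be the image of $\cZ_x$ in the flag bundle $\tS/P_Q$. It is closed, and we give it the reduced structure. Since $\cZ_x^\circ$ maps onto $\ES^x$, we have $Z_K=Z$. On $\cZ^\circ_x$ the map $\rho$ is an immersion, and $d\pi$ is injective on $\ker\theta$. So $\cZ_x^\circ/B\to\ES$ is unramified. Hence all $Z_Q$ have pure dimension $d$, and $Z_Q\to Z$ is projective, surjective, and generically \'etale on each component.

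\begin{lemma}\label{L:fiber}
Let $z\in\ES^y(k)$, and let $t_0$ be a point above $z$ with a matrix in $\bK_1\dot y\bK_1$. Let $u\in W_K$.
\begin{enumerate}
\item If $u^{-1}y\sigma(u)\le x$, then $t_0\sigma(\dot u)\in\cZ_x$.
\item If $t_0\sigma(h)\in\cZ_x$ for some $h\in\bI u\bI$, then $u^{-1}y\sigma(u)\le x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\bK_1$ is normal in $\bK$ and contained in $\bI$. In (2) the matrix lies in $\bI u^{-1}y\bI\sigma(u)\bI$, and (W4) applies.
\end{proof}

In particular we recover the closure relation $Z=\coprod_{y\preceq x}\ES^y$.

\subsection{Points of Schubert type}

\begin{theorem}\label{T:suff}
Let $(y,x)$ be of Schubert type, and let $z\in\ES^y(k)$. Then $y\le x$, and $(Z,z)$ and $(X_x,\dot y)$ have a common \'etale neighborhood.
\end{theorem}
\begin{proof}
Put $Q=K_x$ and $P=P_Q$, and take $t_0$ as in Lemma \ref{L:fiber}. We have $u^{-1}y\sigma(u)\le x$ for some $u\in W_Q$, so $y\le x$ by \eqref{stable}. By Lemma \ref{L:fiber}, the only point of $Z_Q$ above $z$ is $z'=t_0P$.

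\emph{Step 1: the structure of $Z_Q$ at $z'$.}
Let $V\subset X_x$ be the set of cosets $\bK g$ such that $\bK g\cap\bP_Q\bG_{\le x}$ is a single coset of $\bP_Q$. It is $P$-stable by \eqref{stable}. A cell $X^\circ_{y'}$ of $X_x$ lies in $V$ if and only if every $u\in W_K$ with $u^{-1}y'\le x$ lies in $W_Q$. This condition passes to larger $y'$. So $V$ is open, and it contains $X_y^\circ$.

The morphism $\cY_x\to q^{-1}(X_x)$ is proper and birational with normal target. Over $q^{-1}(V)$, the map $\phi_x\bmod P$ is constant on its fibers. Hence it descends to a morphism
\[\phi:q^{-1}(V)\to\G_0/P.\]
On points, $\phi(t)=\sigma(h)P$ for any $h\in\bK$ with $h^{-1}g\in\bP_Q\bG_{\le x}$. By \eqref{stable}, $\phi$ is $P$-equivariant. By Proposition \ref{P:phi} it is smooth on each fiber of $q$.

Thus $\cZ'=\phi^{-1}(o)$ is $P$-stable and smooth over $V$ of relative dimension $\dim P$. The subscheme $\cZ'/P\subset\tS/P$ is normal of pure dimension $d$. It contains, as a closed subset of pure dimension $d$, the open part of $Z_Q$ on which $q$ lies in $V$. So $Z_Q=\cZ'/P$ near $z'$.

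\emph{Step 2: $Z_Q\to Z$ is unramified at $z'$.}
Let $D\subset\G_0$ be the scheme theoretic preimage of $V$ under $\gamma\mapsto q(t_0)\gamma$. Define
\[\chi:D\to\G_0/P,\qquad\chi(\gamma)=\gamma\,\phi(t_0\gamma).\]
The fiber of $\cZ'$ over $z$ is the subscheme of $D$ where $\chi(\gamma)=\gamma P$. We will show that $d\chi=0$ at $1$. The tangent space of this fiber at $1$ is then $\Lie P$, as required.

The map from $\G_0$ to the orbit of $q(t_0)$ is smooth \cite[\S2.1]{SYZ}. So $D$ is smooth over an intersection of two Schubert varieties. By (P3), the ring $\cO_{D,1}$ is Frobenius split, and in particular reduced.

A dense smooth open subset of each component of $D$ maps into one cell $X_{y'}^\circ$. There $\phi(t_0\gamma)=\phi_{y'}(t_0\gamma)\bmod P$, and $\theta$ pulls back to $\gamma^{-1}d\gamma$. Formula \eqref{hor} for $y'$ shows that $d\chi=0$ on this subset.

So if $b\in\cO_{D,1}$ is pulled back by $\chi$, then $b=a^p$ for some $a$ in the total ring of fractions. A Frobenius splitting sends $b$ to $a$, so $a\in\cO_{D,1}$. Hence $d\chi=0$ at $1$.

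\emph{Step 3.}
The morphism $Z_Q\to Z$ is proper and surjective, and its fiber over $z$ is one reduced point. As $Z$ is reduced, it is an isomorphism over a neighborhood of $z$. Near $t_0$, the scheme $\cZ'$ is therefore smooth over both $Z$ and $X_x$, of the same relative dimension. Choose functions vanishing at $t_0$ whose differentials give a basis of the cotangent space of each of the two fibers. Their zero scheme is \'etale at $t_0$ over both $Z$ and $X_x$. Finally, $q(t_0)$ is a $B$-translate of $\dot y$.
\end{proof}

\subsection{The smooth locus}

\begin{theorem}\label{T:nec}
If $Z$ is smooth at some point of $\ES^y$, then $(y,x)$ is of Schubert type.
\end{theorem}
\begin{proof}
Let $U$ be the smooth locus of $Z$. Put $\wt U=\pi^{-1}(U)$ and $P'=P_{K'_x}$. By Lemma \ref{L:theta}, the kernel $\cH$ of $\theta$ on $\wt U$ is a $\G_0$-invariant bundle of rank $d$, and $dq$ embeds it as a subbundle of $q^*T_{\Gr}$. Let $\cN$ be the quotient bundle, and let $n_\xi$ be its section defined by $\xi\in\fg$.

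For $t\in\wt U(k)$, let $\mathfrak a_t\subset\cO_{\wt U,t}$ be the ideal of functions that vanish at $t$ together with all their iterated derivatives along $\cH$. It is the largest proper ideal stable under $\cH$. Put
\[\fs_t=\{\xi\in\fg\mid n_\xi\in\mathfrak a_t\cN\}.\]
Then $\fs_{t\gamma}=\Ad(\gamma)^{-1}\fs_t$. For the rest of the proof we restrict all schemes to $U$.

The map $d\rho$ sends $\cH'$ to $\cH$. By \eqref{KS}, on $\cZ_x^\circ$ this map is an isomorphism and $dq(\cH)=T_{X_x^\circ}$. On $\cZ_x^1$, the bundles $\rho^*\cN$ and $\wt q^{\,*}N$ are thus quotients of the same bundle which agree generically. So they are equal, and $\rho^*n_\xi=\wt q^{\,*}\nu_\xi$.

\emph{Step 1: $\fp'\subset\fs_t$ for $t\in\cZ_x$, with equality for $t\in\cZ_x^1$.}
Let $\xi\in\fp'$. The local components of $n_\xi$ vanish on $\cZ^\circ_x$. Since $\cH$ is tangent to $\cZ_x^\circ$, so do their iterated derivatives along $\cH$. By density these vanish at every point of $\cZ_x$. This proves the inclusion.

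Now let $t\in\cZ_x^1$. After translating by $B$ we may assume $\wt q(t)=\dot w$, with maximal ideal $\fm$. The ideal generated by $\rho^*\mathfrak a_t$ is proper and stable under $\cH'$. By \eqref{KS}, its contraction to $\cO_{Y_x,\dot w}$ is proper and stable under all derivations, so it lies in $\fm^{[p]}$. Thus $\xi\in\fs_t$ implies $\nu_\xi\in\fm^{[p]}N$. By Proposition \ref{P:vf}, $\xi\in\fp'$.

\emph{Step 2: $Z_{K'_x}\to Z$ is an isomorphism over $U$.}
Suppose that $t\in\cZ_x^1$ and $t\gamma\in\cZ_x$. Step 1 gives $\Ad(\gamma)\fp'\subset\fp'$. The normalizer of $\fp'$ in $\G_0(k)$ is a standard parabolic subgroup containing no simple reflection outside $P'$. Hence $\gamma\in P'$.

So every point of $Z_{K'_x}$ coming from $\cZ^1_x$ is alone in its fiber over $U$, and the remaining points form a set of dimension at most $d-2$. Being generically \'etale, the morphism is birational. As $U$ is smooth, its exceptional locus has pure codimension one \cite[21.12.12]{EGA}. By Zariski's main theorem this locus consists of positive dimensional fibers. It is therefore empty.

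We obtain a $\G_0$-equivariant morphism $\psi:\wt U\to\G_0/P'$ which equals $o$ on $\cZ_x$. It satisfies $q(t)\psi(t)\subset X_x$. Also $d\psi$ vanishes on $\cH$, because this holds along $\cZ_x^\circ$ and hence on the dense set $\cZ^\circ_x\G_0$.

\emph{Step 3: if $\ES^y$ meets $U$, then $y\le x$.}
The variety $T=\cZ_y^\circ\cap\wt U$ is non-empty, smooth and $B$-stable. After shrinking it we may assume that $\psi$ maps it into one $B$-orbit $O\subset\G_0/P'$. Consider
\[(q,\psi):T\to X_y^\circ\times O.\]
By \eqref{KS} for $y$, its differential maps $\ker\theta$ onto $T_{X_y^\circ}\oplus0$. The directions along $B$ map onto $T_O$. So $(q,\psi)$ is dominant. The closed set $\{(m,\gamma P')\mid m\gamma\in X_x\}$ therefore contains $X_y^\circ\times\ov O$. Since $o\in\ov O$, we get $y\le x$.

\emph{Step 4.}
Let $\Omega$ be the set of $y$ such that $\ES^y$ meets $U$. As $U$ is open in $Z$, condition (1) of Proposition \ref{P:comb} holds. Let $y\in\Omega$ and $u^{-1}y\sigma(u)\le x$. Choose $t_0$ as in Lemma \ref{L:fiber} above a point of $\ES^y\cap U$. By that lemma and Step 3, both $t_0$ and $t_0\sigma(\dot u)$ lie in $\cZ_x$. Step 2 gives $u\in W_{K'_x}$. So condition (2) holds as well, and Proposition \ref{P:comb} finishes the proof.
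\end{proof}

\section{Closed EKOR strata of abelian type, and normality}\label{S4}

\subsection{Passage to abelian type}\label{S:ab}
Let $(G,X)$ be of abelian type as in the introduction. By \cite[\S\S5.1, 5.4]{SYZ}, each connected component of $\ES$ has a pro-\'etale cover by a component of the Hodge type tower, under which the EKOR strata correspond. The index sets are identified through the adjoint group, compatibly with the Bruhat order and with the action of $W_K$. Reduced closures commute with \'etale base change. So Theorem \ref{A} follows from Theorems \ref{T:suff} and \ref{T:nec}.

Let $\tau$ be the element of length zero in $\Adm(\mu)$. We recall that all strata are non-empty \cite[Theorem C]{SYZ}.

\begin{corollary}
The variety $\ov{\ES^x}$ is smooth if and only if $(\tau,x)$ is of Schubert type and $X_x$ is smooth.
\end{corollary}
\begin{proof}
The singular locus is a closed union of strata, so it contains $\ES^\tau$ unless it is empty. Likewise $X_x$ is smooth if it is smooth at $\dot\tau$.
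\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:class}
Conditions (1)--(4) of Theorem \ref{B} are equivalent.
\end{theorem}
\begin{proof}
Theorem \ref{A} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. Since Schubert varieties are normal, Theorem \ref{A} also shows that (1) depends only on the Weyl group data. So we may assume that $(G,X)$ is of Hodge type.

We compute in the adjoint Iwahori Weyl group, where $\Adm(\mu)$ is a product over the components of the diagram. We write $\supp(x)$ for $\supp(x\tau^{-1})$, and $W_0$ for the finite Weyl group. We need two remarks on the translations $t^\lambda$ with $\lambda\in W_0\mu$.

First, each orbit $W_K\lambda$ contains some $\lambda'$ with $t^{\lambda'}\in\KW$. This element has maximal length in $\KA$, so it is the largest element of $\KW\cap W_Kt^\lambda W_K$. Hence every element of $\KA$ lies below a translation in $\KA$.

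Second, work in one active component, and let $v_s$ be the vertex of the base alcove opposite to the wall of $s$. Then
\begin{equation}\label{vertex}
s\notin\supp(t^\lambda)\iff\lambda=v_s-\tau^{-1}v_s.
\end{equation}
This excludes at most one $\lambda$, so $s\tau$ is admissible for every node $s$ of an active component.

\smallskip
\emph{Proof of (4)$\Rightarrow$(3).}
It suffices to show that
\begin{equation}\label{mono}
\supp(x)\cap K\subset J_x\quad\text{and}\quad J_y\subset J_x\qquad\text{for all }y\le x\text{ in }\KA.
\end{equation}
Indeed, assume \eqref{mono} and put $J=J_x$. If $u^{-1}y\le x$, then $u\in W_J$. If $u^{-1}y\sigma(u)\le x$, replace $u$ by $u^J$. Then $w=u^{-1}y\sigma(u)\le w_Jx$, so $w\in W_J\cdot\KW$. Lemma \ref{L:conj}(3) gives $u\in W_{J_y}$. Hence $w\in W_Ky$, so $y\le x$ and $u\in W_J$.

We check \eqref{mono} on each $\Q_p$-simple factor. It is trivial if $\mu$ is trivial there, and in case (a). In case (b), with $K\ne\emptyset$, the element $x$ is $\tau$ or $r\tau$ on an active component, where $r\notin K$. Both conjugate the node in $K$ to $r$. So $\supp(x)\cap K=J_x=\emptyset$.

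In case (c), with $n\ge3$, number the active component so that $\tau s_i\tau^{-1}=s_{i+1}$. The admissible elements are the $x=c_A\tau$ with $A\subsetneq\Z/n$. Here $c_A$ is the product of the $s_i$ with $i\in A$, with $s_{i+1}$ to the left of $s_i$ whenever both occur.

Let $x\in\KA$. If $i\in A$ and $s_i\in K$, then $i+1\in A$, so $x\alpha_i=\alpha_i$. As $\sigma^f$ fixes $s_i$, the $\sigma$-orbit of $s_i$ lies in $J_x$. Conversely, suppose that $s_i\in J_x$ and $i\notin A$. The root $c_A^{-1}\alpha_i$ is simple and involves $\alpha_i$, so it equals $\alpha_i$. Hence $i-1\notin A$ and $s_{i-1}\in J_x$. Repeating this puts the whole component in $K$, which is absurd. So $J_x$ is the union of the $\sigma$-orbits meeting $\supp(x)\cap K$, and \eqref{mono} follows.

\smallskip
\emph{Proof of (1)$\Rightarrow$(4).} Assume (1).

\emph{Step 1: if $\ell(y)=\ell(x)-1$ and $u^{-1}y\sigma(u)\le x$, then $u\in W_{J_x}$.}
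An inequality $v^{-1}x\sigma(v)\le x$ with $v\in W_K$ is an equality, by length. It therefore implies $v\in W_{J_x}$, by Lemma \ref{L:conj}(3). By Lemma \ref{L:fiber}, $Z_{J_x}\to Z$ is thus birational. By (1) it is an isomorphism over a general point of $\ES^y$, and $y\le x$ by Theorem \ref{A}. Lemma \ref{L:fiber}(1) now gives $u\in W_{J_x}$.

\emph{Step 2: if $y\le x$ in $\KA$ and $s\in J_y$, then $x$ fixes all the roots $\sigma^i(\alpha_s)$.}
Suppose first that $\ell(y)=\ell(x)-1$. Step 1, with $u=w_{J_y}$, gives $J_y\subset J_x$. We have $x=s_\beta y$ with $\beta\notin\Phi_K$. The roots $x\sigma(\alpha_s)$ and $y\sigma(\alpha_s)$ lie in $\Phi_K$ and differ by a multiple of $\beta$, so they are equal.

Since $\KW$ is graded by length, the same conclusions hold for all $y\le x$. Apply them also to a translation $t^\lambda\ge x$ in $\KA$. A translation that sends a root of $\Phi_K$ into $\Phi_K$ fixes it. So $x\sigma(\alpha_s)=y\sigma(\alpha_s)=\sigma(\alpha_s)$. In particular $J_y$ is $\sigma$-stable, and the claim follows.

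\emph{Step 3.}
Call $(r,s)$ an \emph{admissible edge} if $r\notin K$ and $s\in K$ are adjacent nodes and $x=rs\tau$ is admissible. Then $x\in\KA$. We claim that $s\in J_x$.

Put $c_i=(\Ad(\tau)\sigma)^i(s)$. If all $c_i$ lie in $K$, then $s\in J_\tau\subset J_x$. Otherwise let $c_m$ be the first one outside $K$. The $c_0,\dots,c_{m-1}$ are distinct. For $u=c_{m-1}\cdots c_0$ and $y=c_m\tau$ we have $u^{-1}y\sigma(u)=s\tau\le x$. So the claim follows from Step 1.

By Step 2, $\tau\alpha_s=sr\alpha_s$. This root is simple, lies in the span of $\alpha_r$ and $\alpha_s$, and differs from $\alpha_s$. Hence
\begin{equation}\label{edge}
\tau s\tau^{-1}=r,\quad\text{and the component of $s$ is not of type $\wt A_1$.}
\end{equation}

\emph{Step 4.}
Fix a factor on which $\mu$ is non-trivial and (a) fails. Then $K$ meets each of its components.

Suppose that an active component $\Delta$ has no admissible edge. Then no element of $\KA$ has support meeting $K\cap\Delta$. Indeed, the first such letter in a reduced word would be adjacent to an earlier letter. By \eqref{vertex}, every $\lambda$ with $t^\lambda\in\KA$ equals $v_s-\tau^{-1}v_s$ on $\Delta$, for every $s\in K\cap\Delta$. These are distinct edge vectors of a simplex. So $|K\cap\Delta|=1$, and on $\Delta$ the orbit $W_0\mu=W_K\lambda$ has two elements. Thus $\Delta$ is of Drinfeld type with $n=2$.

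If (b) also fails, there is therefore an admissible edge $(r,s)$ in some component $\Delta$. Put $x=rs\tau$. If another component $\sigma^i(\Delta)$ were active, then $x$ and $\sigma^i(r)x\in\KA$ would both fix $\sigma^i(\alpha_s)$, by Step 2. This is impossible, so $\Delta$ is the only active component.

By \eqref{edge}, $\tau$ moves a node of $\Delta$ to an adjacent one. By the classification of affine diagrams, either $\Delta=\wt A_{n-1}$ with $n\ge3$ and $\tau$ is a rotation by one step, or $\Delta$ is $\wt C_n$ or $\wt D_n$ with $n=2m+1$ and $\tau$ flips the middle edge $\{r,s\}=\{s_m,s_{m+1}\}$.

In the cases $\wt C_n$ ($m\ge1$) and $\wt D_n$ ($m\ge2$), $\Adm(\mu)$ contains the admissible set of the minuscule coweight attached to $\tau$. With a suitable standard numbering it therefore contains, respectively,
\[s_0(s_1s_0)(s_2s_1s_0)\cdots(s_{n-1}\cdots s_0)\tau,\qquad s_0(s_2s_1)(s_3s_2s_0)\cdots(s_{n-1}\cdots s_2s_1)\tau.\]
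So it contains $s_ms_{m-1}s_{m+1}\tau$, respectively $s_{m+1}s_ms_{m+2}\tau$, and their conjugates by $\tau$. Thus $x'=rsr'\tau\in\KA$ for some neighbor $r'\ne s$ of $r$. But $x'\ge x$, and $x'\alpha_s=rsr'\alpha_r$ differs from $rs\alpha_r=\alpha_s$. This contradicts Step 2.

So $\Delta=\wt A_{n-1}$, and we number it so that $\tau s_i\tau^{-1}=s_{i+1}$. Suppose that $\mu=\mu_1+\mu_2$ with $\mu_1,\mu_2$ dominant and non-zero. For $v\in W_0$ we have $t^{v\mu}=t^{v\mu_1}t^{v\mu_2}$ with lengths adding. By \eqref{vertex}, a given node is missing from $\supp(t^{v\mu_j})$ for at most a third of the $v$. Hence all $s_{i-1}s_i\tau$ are admissible. Choosing $s_i\in K$ with $s_{i-1}\notin K$ contradicts \eqref{edge}. So $\mu$ is a fundamental coweight. Since $\tau$ rotates by one step, $\Delta$ is of Drinfeld type.

Finally, let $s_i\in K$ with $s_{i+1}\notin K$. Then $(s_{i+1},s_i)$ is an admissible edge, and $\alpha_i$ is the only simple root of $\Delta$ fixed by $s_{i+1}s_i\tau$. By Steps 2 and 3, $\sigma^f(s_i)=s_i$. So $\sigma^f$ fixes an end of each connected component of $K\cap\Delta$, and hence all its nodes. This is (c).
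\end{proof}

\section{Examples}\label{S5}

\subsection{A Siegel threefold}
Take $G=\mathrm{GSp}_4$ and $K=\{s_2\}$, the Klingen level of \cite[\S6.3]{SYZ}. Here $\sigma$ acts trivially and $\tau s_2=s_0\tau$. Let $x=s_1s_2\tau$ and $y=s_0\tau$. Then $s_2ys_2=s_2\tau\le x$, but $y\not\le x$. By Theorem \ref{A}, the surface $\ov{\ES^x}$ is singular along the curve $\ES^y$, so it is not normal. The two strata lie in different KR strata.

\subsection{Unitary Shimura varieties at split primes}
Let $\ES$ be attached to a unitary similitude group of signature $(a,a)$, $a\geq 2$, for an imaginary quadratic field in which $p$ splits. Let the level be hyperspecial. Then $\ES$ carries a versal $p$-divisible group of height $2a$ and dimension $a$, and the strata are the loci where its $p$-torsion has constant type. Let $z\in\ES^\tau(k)$. At $z$ the group is the $a$-th power of the $p$-divisible group of a supersingular elliptic curve.

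\begin{theorem}\label{T:CM}
There is a closed stratum of dimension $2a-2$ whose completion at $z$ is the completion at the vertex of the cone over
\[\Sigma=\Big\{\sum_i\xi_iv_i^p=0\Big\}\subset\mathbb P^{a-1}\times\mathbb P^{a-1}\]
in the Segre embedding. It is Cohen--Macaulay at $z$ if $p\le a$, and has depth $a-1$ there if $p>a$.
\end{theorem}
\begin{proof}
By the theory of displays \cite[\S2.2]{Zi}, we can write $\widehat\cO_{\ES,z}=k[[h_{ij}]]$, where $H=(h_{ij})$ is the $a\times a$ Hasse--Witt matrix. The conditions $\mathrm{rank}\,H\le1$ and $HH^{(p)}=0$ depend only on the $p$-torsion. So they define a closed union of strata.

Writing $H=v\xi$, we see that the reduced completion of this union at $z$ is the completed cone over $\Sigma$. The variety $\Sigma$ is a projective bundle over $\mathbb P^{a-1}$, so the completed cone is integral of dimension $2a-2$. It is therefore the completion of a single closed stratum.

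Let $R$ be the Segre ring, which is Cohen--Macaulay of dimension $2a-1$. The ideal of the cone is $I=\bigoplus_nH^0(\cO(n-p,n-1))$. For $1\le j<2a-2$ we get
\[H^j_\fm(R/I)\cong H^{j+1}_\fm(I)\cong\bigoplus_{n\in\Z}H^j\big(\mathbb P^{a-1}\times\mathbb P^{a-1},\cO(n-p,n-1)\big).\]
By the K\"unneth formula, a summand is non-zero exactly when $j=a-1$ and $1\le n\le p-a$.
\end{proof}

For $a=2$ we obtain, for every odd $p$, a surface singularity which is isolated but neither normal nor Cohen--Macaulay. When $p=3$ it is the cone over Macaulay's rational quartic. For $3\le a<p$ the singularity is normal but not Cohen--Macaulay.

\end{document}
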